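\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsmath,amssymb,geometry,hyperref}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\W}{\mathcal W}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\na}{\nabla}
\newcommand{\1}{\mathbf 1}
\newcommand{\Lip}{\mathrm{Lip}}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\title{A necessary and sufficient condition for long-time $L^p$ Wasserstein contraction of degenerate diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study diffusions on $\R^d$ with additive, possibly degenerate, noise, whose drift can be made dissipative by a linear feedback acting through the noise. This includes non-reversible elliptic processes and kinetic Langevin processes. For every $p\in[1,\infty)$, we prove that the semi-group contracts the $L^p$ Wasserstein distance in long time if and only if the noiseless flow contracts large distances. We also compare the rates: for elliptic and kinetic processes they are the same for all finite $p$. When the drift is dissipative at large distances, we obtain dimension-free constants, with no smallness condition and at any temperature. For $p=\infty$ these statements fail, already in dimension $2$. However, under a Harnack inequality, any $L^1$ contraction improves to an $L^\infty$ one, with dimension-free constants. In particular, this answers a question of Monmarch\'e on the kinetic Langevin process.
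\end{abstract}

\section{Introduction and main results}

\subsection{Motivation and previous results}

Let $(P_t)_{t\geqslant0}$ be the Markov semi-group of the equation
\begin{equation}\label{eq:SDE}
\dd X_t=b(X_t)\dd t+\sigma\dd B_t
\end{equation}
on $\R^d$. Here $B$ is a Brownian motion, the constant matrix $\sigma\in\R^{d\times d}$ may be singular, and we always assume that $b$ is $\mathcal C^1$ and that, for some $L>0$,
\begin{equation}\label{eq:onesided}
\forall x,x'\in\R^d,\qquad (x-x')\cdot(b(x)-b(x'))\leqslant L|x-x'|^2\,.
\end{equation}
For $p\in[1,\infty]$, let $\W_p$ be the $L^p$ Wasserstein distance for the Euclidean norm, and
\[
\beta_p(t)=\sup_{x\neq x'}\frac{\W_p(\delta_xP_t,\delta_{x'}P_t)}{|x-x'|}\,,\qquad \lambda_p=-\lim_{t\to\infty}\frac1t\ln\beta_p(t)\,.
\]
We have $\W_p(\nu P_t,\mu P_t)\leqslant\beta_p(t)\W_p(\nu,\mu)$, so $\beta_p$ is sub-multiplicative and the limit exists. Moreover $\beta_p(t)$ increases with $p$ to $\beta_\infty(t)\leqslant e^{Lt}$. We say that a \emph{$\W_p$ contraction} holds if $\lambda_p>0$. This property turns finite-time error estimates into time-uniform ones; see \cite{M26} for this and other uses.

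For $p=1$, reflection couplings give a contraction when the drift is dissipative at large distances only, for elliptic processes \cite{Eberle} and several degenerate ones \cite{Zimmer,Schuh,M26} (see also \cite{EGZ}). For $p>1$ they give bounds of order $|x-x'|^{1/p}$ at small distances \cite{LuoWang}, which say nothing about $\beta_p$. Contractions with $p>1$ are known for ultracontractive semi-groups \cite{Wang20} and in bounded domains \cite{NWWZ}. Using synchronous couplings, Monmarch\'e obtained them for elliptic processes at high temperature \cite{M23}. In \cite{M26} he treated degenerate processes, under a sign condition on a Feynman--Kac eigenvalue (Theorem 6 there) or a smallness condition on the local expansion of the drift (Theorem 9 there). Both criteria require the drift to be locally contracting outside a compact set. As explained in \cite[Section 3]{M26}, this excludes the kinetic Langevin process with a non-convex potential, which is left there as an open question.

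The closest result to ours is due to Y.~Lu \cite{Lu}. For the overdamped Langevin process ($b=-\na V$ and $\sigma$ a non-zero multiple of the identity), under \eqref{eq:onesided} and dissipativity at large distances, he proves a dimension-free $\W_p$ contraction for all $p\in[1,\infty]$. Related bounds on R\'enyi divergences for non-gradient drifts, due to Lu, Mattingly and Wang, are described in \cite[Section 1.1]{Lu}. The argument of \cite{Lu} compares the densities of $\delta_xP_t$ and $\delta_{x'}P_t$, while in the setting of \cite{M26} these laws can be mutually singular.

\medskip

Our contributions are the following.
\begin{enumerate}
\item In a class containing the degenerate processes of \cite[Theorems 7 and 9]{M26}, Theorem~\ref{thm:main} characterizes the $\W_p$ contraction, for each $p<\infty$, by a property of the equation $\dot x=b(x)$. It also compares $\lambda_p$ with $\lambda_1$. The characterization goes beyond dissipativity at large distances even for gradient drifts on $\R$.
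\item Theorem~\ref{thm:dimfree} gives dimension-free constants. It shows that the conclusion of \cite[Theorem 9]{M26} holds without any of the conditions imposed there on $\na b$ and on the invariant measure, with a rate independent of $p$.
\item The restriction $p<\infty$ in these two theorems is necessary (Proposition~\ref{prop:counter}).
\item Under a Harnack inequality, a $\W_1$ contraction, however it was obtained, implies a $\W_\infty$ contraction with dimension-free constants (Theorem~\ref{thm:infty}). This extends the contraction theorem of \cite{Lu} to non-reversible and kinetic processes.
\end{enumerate}

The general statements are in the rest of this section and the quantitative ones in Section~\ref{sec:criteria}. Section~\ref{sec:examples} applies them to examples. The proofs are in Sections~\ref{sec:proofgeneral} and~\ref{sec:proofquant}, and Section~\ref{sec:conclusion} lists what remains open.

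\subsection{Settings and a general characterization}

We ask that the noise act in all the directions where the drift may expand distances.

\begin{assumption}[Stabilizability]\label{A:stab}
There exist $K\in\R^{d\times d}$ and $\rho>0$ such that
\[
\forall x,x'\in\R^d,\qquad (x-x')\cdot\big(b(x)-b(x')-\sigma K(x-x')\big)\leqslant-\rho|x-x'|^2\,.
\]
\end{assumption}

This is not a confinement condition: it holds for any $\rho$ if $\sigma$ is invertible. It may be checked after a linear change of variables, since such a change does not affect $\lambda_p$.

\begin{remark}\label{rem:decomp}
In \cite[Assumption 5]{M26}, the state is split as $x=(y,z)$, one has $\sigma\sigma^T\geqslant\theta^2\Pi$ with $\theta>0$ and $\Pi$ the projection on $z$, and for some $\rho_1,L_1,L_2,L_3>0$,
\begin{align*}
(y-y')\cdot(b_1(x)-b_1(x'))&\leqslant-\rho_1|y-y'|^2+L_1|y-y'||z-z'|\,,\\
(z-z')\cdot(b_2(x)-b_2(x'))&\leqslant L_2|y-y'||z-z'|+L_3|z-z'|^2\,.
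\end{align*}
The condition on $\sigma$ provides a matrix $K_0$ with $\sigma K_0=\Pi$ and operator norm $|K_0|\leqslant1/\theta$. By Young's inequality, Assumption~\ref{A:stab} then holds with $\rho=\rho_1/2$ and
$K=\big(L_3+\frac{\rho_1}2+\frac{(L_1+L_2)^2}{2\rho_1}\big)K_0$.
\end{remark}

Let $(\phi_t)_{t\geqslant0}$ be the flow of $\dot x=b(x)$.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{A:stab}, the following are equivalent.
\begin{enumerate}
\item[(i)] A $\W_p$ contraction holds for some $p\in[1,\infty)$.
\item[(ii)] A $\W_p$ contraction holds for all $p\in[1,\infty)$.
\item[(iii)] There exist $T_0,R_0>0$ such that $|\phi_{T_0}(x)-\phi_{T_0}(x')|\leqslant\frac12|x-x'|+R_0$ for all $x,x'\in\R^d$.
\end{enumerate}
When they hold,
\begin{equation}\label{eq:rates}
\forall p\in[1,\infty),\qquad \min(\lambda_1,\rho)\leqslant\lambda_p\leqslant\lambda_1\,.
\end{equation}
\end{theorem}

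This is proven in Sections~\ref{sec:flow} and~\ref{sec:rates}. Replacing $\sigma$ by $\theta\sigma$ with $\theta>0$ affects neither Assumption~\ref{A:stab} nor (iii). Hence, in this class, there is no critical temperature for the contraction.

\subsection{Two limitations}

First, $\rho$ cannot be removed from \eqref{eq:rates}.

\begin{example}
Let $a$ be smooth and compactly supported with $\1_{[-1,1]}\leqslant a\leqslant1$, and
\[
\dd Y_t=(-2Y_t+a(Z_t)\tanh Y_t)\dd t\,,\qquad \dd Z_t=-2Z_t\dd t+\dd B_t\,.
\]
Assumption~\ref{A:stab} holds for every $\rho<1$. Along a synchronous coupling, $|Z_t-Z_t'|$ decays as $e^{-2t}$ and $\partial_t|Y_t-Y_t'|\leqslant(a(Z_t)-2)|Y_t-Y_t'|+C|Z_t-Z_t'|$. Since $\sup_z\E_z\exp\int_0^1a(Z_s)\dd s<e$, the Markov property gives $\lambda_1>1$. On the other hand the line $y=0$ is invariant. Comparing the initial points $(0,0)$ and $(\varepsilon,0)$ and letting $\varepsilon\to0$ yields $\beta_p(t)\geqslant e^{-t}\PP_0(\sup_{s\leqslant t}|Z_s|\leqslant1)^{1/p}$. Hence $\lambda_p\leqslant1+C/p$, and the lower bound in \eqref{eq:rates} is sharp as $p\to\infty$ and $\rho\to1$.
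\end{example}

Second, $p=\infty$ cannot be included in (ii), even if (iii) is strengthened as follows.

\begin{assumption}[Dissipativity at large distances]\label{A:large}
There exist $\rho_2,S^*>0$ and a positive definite matrix $Q$ such that, with $\|x\|_Q^2=x\cdot Qx$,
\[
\|x-x'\|_Q\geqslant S^*\quad\Longrightarrow\quad(x-x')\cdot Q(b(x)-b(x'))\leqslant-\rho_2\|x-x'\|_Q^2\,.
\]
\end{assumption}

This is \cite[Assumption 6]{M26}.

\begin{proposition}\label{prop:counter}
There is a process \eqref{eq:SDE} on $\R^2$, with a smooth Lipschitz drift, which satisfies the conditions of Remark~\ref{rem:decomp} and Assumption~\ref{A:large}, and for which $\beta_\infty(t)\geqslant e^t$ for all $t\geqslant0$.
\end{proposition}

The example is constructed in Section~\ref{sec:counter}.

\section{Dimension-free criteria}\label{sec:criteria}

\subsection{A constructive criterion for finite $p$}

The constants in the proof of Theorem~\ref{thm:main} depend on $d$. Under Assumption~\ref{A:large}, a different argument removes this dependency.

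\begin{theorem}\label{thm:dimfree}
Under Assumptions~\ref{A:stab} and~\ref{A:large}, there exist $C,\lambda>0$, depending only and explicitly on $\rho,|K|,|\sigma K|,\rho_2,S^*,|Q|,|Q^{-1}|$, such that
\[
\forall p\in[1,\infty),\ \forall t\geqslant0,\qquad\beta_p(t)\leqslant e^{Cp-\lambda t}\,.
\]
\end{theorem}

The proof is in Section~\ref{sec:dimfree}. By Remark~\ref{rem:decomp}, the theorem applies under the hypotheses of \cite[Theorem 7]{M26}, where the contraction is obtained for the cost $\max(|x-x'|,|x-x'|^p)$, and its constants depend on the same parameters. By Proposition~\ref{prop:counter}, the prefactor cannot be bounded uniformly in $p$.

\subsection{From $p=1$ to $p=\infty$}

To reach $p=\infty$ we use Wang's Harnack inequality \cite{Wang97}.

\begin{assumption}[Harnack inequality]\label{A:harnack}
There exists $H>0$ such that, for all $\alpha>1$, $x,x'\in\R^d$ and bounded measurable $g\geqslant0$,
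\[
(P_1g(x))^\alpha\leqslant P_1(g^\alpha)(x')\exp\Big(\frac{\alpha H^2|x-x'|^2}{2(\alpha-1)}\Big)\,.
\]
\end{assumption}

Let $\Phi$ be the standard Gaussian distribution function and $I=\Phi'\circ\Phi^{-1}$, with $I(0)=I(1)=0$. We write $\mathcal C^1_b$ for the bounded $\mathcal C^1$ functions with bounded gradient.

\begin{theorem}\label{thm:infty}
Under Assumption~\ref{A:harnack}, suppose that $\beta_1(t)\leqslant C_1e^{-c_1t}$ for all $t\geqslant0$, with $c_1>0$. Then there exist $C,\lambda>0$, depending only on $L,|\sigma|,H,C_1,c_1$, such that
\[
\forall t\geqslant0,\qquad\beta_\infty(t)\leqslant Ce^{-\lambda t}\,.
\]
Moreover, for all $t\geqslant0$ and $f\in\mathcal C^1_b$ with values in $[0,1]$,
\begin{equation}\label{eq:isop}
I(P_tf)\leqslant6P_t(I(f))+CP_t|\na f|\,.
\end{equation}
\end{theorem}

This is proven in Section~\ref{sec:infty}. No dissipativity or reversibility is assumed. By approximating indicator functions, \eqref{eq:isop} gives a Gaussian isoperimetric inequality for the transition laws, and for the invariant measure by letting $t\to\infty$ first.

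\section{Examples}\label{sec:examples}

We check Assumption~\ref{A:harnack} by coupling and change of measure, as in \cite{ATW,GW}. Suppose that there is an adapted $u$ with $\int_0^1|u_s|^2\dd s\leqslant H^2|x-x'|^2$ such that the solution from $x'$ driven by $B+\int_0^\cdot u$ and the solution from $x$ driven by $B$ agree at time $1$. Then the Harnack inequality follows from H\"older's inequality and \eqref{eq:girsanov} below.

\subsection{The elliptic case}

\begin{proposition}\label{prop:elliptic}
Let $\sigma$ be invertible. For each $p\in[1,\infty]$, a $\W_p$ contraction holds if and only if condition (iii) of Theorem~\ref{thm:main} does. In that case $\lambda_p=\lambda_1$ for all $p<\infty$. Under Assumption~\ref{A:large}, $\beta_\infty(t)\leqslant Ce^{-\lambda t}$ with $C,\lambda>0$ depending only on $L,|\sigma|,|\sigma^{-1}|,\rho_2,S^*,|Q|,|Q^{-1}|$.
\end{proposition}

\begin{proof}
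Assumption~\ref{A:stab} holds for any $\rho$, with $K=(L+\rho)\sigma^{-1}$. Add to the second solution a drift of norm $e^{Ls}|x-x'|$ pointing to the first one, until they meet. By \eqref{eq:onesided} they meet by time $1$, so Assumption~\ref{A:harnack} holds with $H=e^L|\sigma^{-1}|$. It remains to apply Theorems~\ref{thm:main}, \ref{thm:dimfree} and~\ref{thm:infty}.
\end{proof}

\begin{example}
On $\R$, let $b(x)=-x\big(2+\sin(3\ln(1+x^2))\big)$. The derivative $b'$ is bounded, and it is positive on arbitrarily long intervals. So Assumption~\ref{A:large} fails, and the contraction theorems of \cite{Eberle,M23,M26,Lu} do not apply. However $|\phi_t(x)|\leqslant e^{-t}|x|$, hence $0<\phi_t'(x)=b(\phi_t(x))/b(x)\leqslant3e^{-t}$ for $x\neq0$. A $\W_\infty$ contraction thus holds for every $\sigma>0$.
\end{example}

\subsection{Kinetic Langevin process}

For $\theta>0$ and a Lipschitz $\mathcal C^1$ force $F$, consider
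\begin{equation}\label{eq:kinetic}
\dd Y_t=V_t\dd t\,,\qquad\dd V_t=F(Y_t,V_t)\dd t+\sqrt2\theta\dd B_t\,.
\end{equation}

\begin{proposition}\label{prop:kinetic}
For \eqref{eq:kinetic} and each $p\in[1,\infty]$, a $\W_p$ contraction holds if and only if condition (iii) of Theorem~\ref{thm:main} does. In that case $\lambda_p=\lambda_1$ for all $p<\infty$.

Suppose that $F(y,v)=-\na\mathcal U(y)-\gamma v$, with $|\na^2\mathcal U|\leqslant\Lambda$ everywhere, $\na^2\mathcal U\geqslant\ell>0$ outside a ball of radius $R$, and $\gamma>\sqrt\Lambda-\sqrt\ell$. Then $\beta_\infty(t)\leqslant Ce^{-\lambda t}$ with $C,\lambda>0$ depending only on $\theta,\gamma,\ell,\Lambda,R$.
\end{proposition}

The third question of \cite[Section 6]{M26} asks whether a $\W_p$ contraction holds for large $\theta$ when $\Lambda\leqslant\gamma^2$. The answer is therefore yes, and in fact for every $\theta>0$.

\begin{proof}
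In the variables $(y,z)=(y,v+\eta y)$, Remark~\ref{rem:decomp} applies with $\rho_1=\eta$, and $\eta>0$ is arbitrary. Write $\Delta=(\Delta y,\Delta v)=x'-x$. Let $h$ be the cubic polynomial with $(h,h')(0)=\Delta$ and $(h,h')(1)=0$. Then $X+(h,h')$ is the solution from $x'$ with the control $u=(h''+F(X)-F(X+(h,h')))/(\sqrt2\theta)$, and $|u|\leqslant C|\Delta|$. This gives Assumption~\ref{A:harnack}, and the first part follows from Theorems~\ref{thm:main} and~\ref{thm:infty}.

For the second part we check Assumption~\ref{A:large}, following \cite[Proposition 4]{M23b}. Fix $\ell'\in(0,\ell)$ with $\gamma>\sqrt\Lambda-\sqrt{\ell'}$. We can write $\na\mathcal U(y')-\na\mathcal U(y)=A\Delta y+e$, with $A$ symmetric, $\ell'\leqslant A\leqslant\Lambda$ and $|e|\leqslant C$. Indeed, take for $A$ the mean of $\na^2\mathcal U$ over $[y,y']$ if $|\Delta y|\geqslant2R(\ell+\Lambda)/(\ell-\ell')$, and $A=\ell\,\mathrm{Id}$ otherwise. With $\|\Delta\|_Q^2=|\Delta v|^2+|\Delta v+\gamma\Delta y|^2+2\sqrt{\ell'\Lambda}|\Delta y|^2$,
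\[
\Delta\cdot Q(b(x')-b(x))\leqslant-\gamma|\Delta v|^2-2\Delta v\cdot(A-\sqrt{\ell'\Lambda})\Delta y-\gamma\Delta y\cdot A\Delta y+C|\Delta|\,.
\]
Each eigenvalue $a$ of $A$ satisfies $|a-\sqrt{\ell'\Lambda}|\leqslant(\sqrt\Lambda-\sqrt{\ell'})\sqrt a$, so the quadratic part is uniformly negative definite. We conclude with Theorems~\ref{thm:dimfree} and~\ref{thm:infty}.
\end{proof}

\subsection{Colored noise}

Let $\dd Y_t=(-\na\mathcal U(Y_t)+AZ_t)\dd t$ and $\dd Z_t=-Z_t\dd t+\sigma_0\dd B_t$, with $A$ surjective and $\sigma_0$ invertible. Assume that $\mathcal U$ is $\mathcal C^2$, has a bounded Hessian and is strongly convex outside a ball. It is checked in \cite[Section 3.3]{M26} that the conditions of Remark~\ref{rem:decomp} and Assumption~\ref{A:large} hold after a linear change of variables. The $\W_p$ contraction is proposed there as a test problem, for nearly convex $\mathcal U$. Theorem~\ref{thm:dimfree} gives it for all $p<\infty$, without this last restriction.

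\section{On the general results}\label{sec:proofgeneral}

\subsection{Preliminaries}

From now on $p\in(1,\infty)$, and $q,q_1,q_2$ are the conjugate exponents of $p,2p,4p$. We write $\|\cdot\|_k$ for the $L^k(\PP)$ norm, and $\mathcal E(M)=e^{M-\langle M\rangle/2}$.

\medskip\noindent\textbf{Gaussian inequalities.} By \eqref{eq:onesided}, for each continuous driving path $\omega$, equation \eqref{eq:SDE} has a unique global solution $\Psi^x(\omega)$ starting from $x$. It is continuous in $\omega$ and $\mathcal C^1$ in $x$, and
\begin{equation}\label{eq:ito}
\Big|\Psi_t^{x'}\Big(\omega+\int_0^\cdot u\Big)-\Psi_t^x(\omega)\Big|\leqslant e^{Lt}|x-x'|+\int_0^te^{L(t-s)}|\sigma u_s|\dd s\,.
\end{equation}
We set $X^x=\Psi^x(B)$. In particular $P_t$ preserves $\mathcal C_b^1$. Interpolating $B$ linearly shows that $\nu=\delta_xP_t$ is a weak limit of images of standard Gaussian measures by $\ell_t$-Lipschitz maps, where $\ell_t=|\sigma|e^{Lt}/\sqrt{2L}$. So $\nu$ inherits the Gaussian $L^k$ Poincar\'e and concentration inequalities \cite{Pisier} and Bobkov's inequality \cite{Bobkov}: for $f\in\mathcal C^1_b$ and $k\in[1,\infty)$,
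\begin{align}
\|f-\nu(f)\|_{L^k(\nu)}&\leqslant C_k\ell_t\|\na f\|_{L^k(\nu)}\,,\label{eq:poincare}\\
\ln\nu(e^f)&\leqslant\nu(f)+\ell_t^2\Lip(f)^2/2\,,\label{eq:herbst}\\
I(\nu(f))&\leqslant\nu(I(f))+\ell_t\nu(|\na f|)\qquad\text{if }0\leqslant f\leqslant1\,.\label{eq:bobkov}
\end{align}

\noindent\textbf{Duality.} We have $\Lip(P_tf)\leqslant\beta_1(t)\Lip(f)$. By Kuwada's duality \cite{Kuwada}, $\beta_p(t)$ is the smallest $\beta$ such that
\begin{equation}\label{eq:kuwada}
\forall f\in\mathcal C_b^1,\qquad|\na P_tf|\leqslant\beta\,(P_t|\na f|^q)^{1/q}\,.
\end{equation}
Let us recall why $\mathcal C^1_b$ test functions suffice. By \eqref{eq:kuwada} and the Hahn--Banach theorem, $\mu_s=\delta_{x+s(x'-x)}P_t$ solves a continuity equation whose velocity has norm at most $\beta|x-x'|$ in $L^p(\mu_s\dd s)$, $s\in[0,1]$. Then $\W_p(\mu_0,\mu_1)\leqslant\beta|x-x'|$ by \cite[Theorem 8.3.1]{AGS}.

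\medskip\noindent\textbf{Change of measure.} Let $u$ be progressively measurable with $\int_0^\infty|u_s|^2\dd s\leqslant\mathcal A$ almost surely; we say that its energy is at most $\mathcal A$. Let $Z=\Psi^x(B+\int_0^\cdot u)$ and $R=\mathcal E(-\int u\cdot\dd B)_\infty$. By Girsanov's theorem,
\begin{equation}\label{eq:girsanov}
\E[Rf(Z_t)]=P_tf(x)\,,\qquad\E[R^k]\leqslant e^{k(k-1)\mathcal A/2}\quad\text{for }k\in\R\setminus(0,1)\,.
\end{equation}
Since $1/q_1=1/q+1/(2p)$, H\"older's inequality gives
\begin{equation}\label{eq:holder}
\|f(Z_t)\|_{q_1}\leqslant\|R^{-1/q}\|_{2p}\|R^{1/q}f(Z_t)\|_q\leqslant e^{p\mathcal A}(P_t|f|^q(x))^{1/q}\,.
\end{equation}

The next lemma is the asymptotic integration by parts of Hairer and Mattingly \cite{HM}.

\begin{lemma}\label{lem:ibp}
Under Assumption~\ref{A:stab}, for $x\in\R^d$ and a unit vector $v$, there is an adapted process $J$ with $|J_s|\leqslant e^{-\rho s}$ such that, with $M_t=\int_0^tKJ_s\cdot\dd B_s$, for all $f\in\mathcal C_b^1$ and $t\geqslant0$,
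\[
v\cdot\na P_tf(x)=\E[\na f(X^x_t)\cdot J_t]+\E[f(X^x_t)M_t]\,.
\]
\end{lemma}

\begin{proof}
Let $Z^\varepsilon$ start from $x+\varepsilon v$ with the control $u=-K(Z^\varepsilon-X^x)$, and let $R^\varepsilon$ be its Girsanov martingale. By Assumption~\ref{A:stab}, $|Z_s^\varepsilon-X^x_s|\leqslant\varepsilon e^{-\rho s}$. As $\varepsilon\to0$, $(Z^\varepsilon-X^x)/\varepsilon$ tends to the solution of $\dot J=(\na b(X^x)-\sigma K)J$, $J_0=v$, and $(R_t^\varepsilon-1)/\varepsilon\to M_t$ in $L^2$. It remains to differentiate $P_tf(x+\varepsilon v)=\E[R_t^\varepsilon f(Z^\varepsilon_t)]$ at $0$.
\end{proof}

Since $\langle M\rangle_\infty\leqslant|K|^2/(2\rho)$, each moment of $M_t$ is bounded uniformly in $t$, $x$ and $v$.

\subsection{Proof of Theorem~\ref{thm:main}: the case $p=1$}\label{sec:flow}

The process $Y_s=e^{-Ls}(X_s^x-\phi_s(x))$ has a bounded diffusion matrix and, by \eqref{eq:onesided}, a drift whose scalar product with $Y_s$ is non-positive. It\^o's formula for $\exp(\kappa\sqrt{1+|Y_s|^2})$ and Gr\"onwall's lemma give, for all $\kappa,T>0$,
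\begin{equation}\label{eq:fluct}
\sup_{x\in\R^d}\sup_{s\leqslant T}\E\, e^{\kappa|X_s^x-\phi_s(x)|}<\infty\,.
\end{equation}
If (i) holds, choose $T_0$ with $\beta_1(T_0)\leqslant1/2$. Then $|\E X^x_{T_0}-\E X_{T_0}^{x'}|\leqslant|x-x'|/2$, and (iii) follows from \eqref{eq:fluct}. Since (ii) implies (i), it remains to prove that (iii) implies $\lambda_1>0$ and \eqref{eq:rates}.

So we assume (iii) until the end of Section~\ref{sec:rates}. Doubling $T_0$ and enlarging $R_0$, we suppose that it holds with $\frac14$ in place of $\frac12$, and $R_0\geqslant1$.

\begin{lemma}\label{lem:shrink}
\begin{enumerate}
\item[(a)] $\sup_{x\in\R^d,t\geqslant0}\E\, e^{|X_t^x-\phi_t(x)|}<\infty$.
\item[(b)] For each $k>0$ there exist $U,C>0$ such that, for all $o\in\R^d$ and $D\geqslant1$, there is a stopping time $\tau$ with
\[
\sup_{|a-o|\leqslant D}|X_\tau^a-X_\tau^o|\leqslant U\qquad\text{and}\qquad\E\, e^{k\tau}\leqslant CD^C\,.
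\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $D\geqslant0$, set $o_n=\phi_{nT_0}(o)$ and $D_n=\sup_{|a-o|\leqslant D}|X^a_{nT_0}-o_n|$. Fix a finite $\frac14e^{-LT_0}$-net $(e_i)$ of the unit ball, and let $a_i=o_n+D_ne_i$. Write $\Xi$ for the random flow from time $nT_0$ to $(n+1)T_0$. It is $e^{LT_0}$-Lipschitz and independent of $\mathcal F_{nT_0}$. If $|a-o_n|\leqslant D_n$, then for some $i$,
\[
|\Xi(a)-o_{n+1}|\leqslant\tfrac14D_n+|\Xi(a_i)-\phi_{T_0}(a_i)|+\tfrac14D_n+R_0\,.
\]
Hence $D_{n+1}\leqslant\frac12D_n+\xi_n$, where $\xi_n\geqslant0$ and, by \eqref{eq:fluct}, $\E[e^{\kappa\xi_n}|\mathcal F_{nT_0}]\leqslant C_\kappa$ for all $\kappa>0$.

For (a), take $o=x$ and $D=0$. Then $\E e^{\kappa D_{n+1}}\leqslant C_\kappa(\E e^{\kappa D_n})^{1/2}$, so $\E e^{\kappa D_n}\leqslant C_\kappa^2$. For $t=nT_0+s$ with $s\leqslant T_0$, use $|X^x_t-\phi_t(x)|\leqslant|X^x_t-\phi_s(X^x_{nT_0})|+e^{LT_0}D_n$ and \eqref{eq:fluct}.

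For (b), choose $N\geqslant1$ with $(3/4)^Ne^{kT_0}<1$. Let $c\geqslant1$ bound the conditional $L^N$ norm of $\xi_n$, and let $n_*$ be the first $n$ with $D_n\leqslant4c$. On $\{n_*>n\}$ we have $\E[D_{n+1}^N|\mathcal F_{nT_0}]\leqslant(3D_n/4)^N$. Thus $\PP(n_*>n)\leqslant\E[D_n^N\1_{n_*>n}]\leqslant(3/4)^{Nn}D^N$. Take $\tau=n_*T_0$ and $U=8c$.
\end{proof}

We now prove that $\lambda_1>0$, along the lines of the weak Harris theorem \cite{HMS}. Let $m=\sup_{x,t}\|X_t^x-\phi_t(x)\|_2$ and $R_1=2R_0+2m$. If $T$ is a positive multiple of $T_0$, the mean distance under \emph{any} coupling of $\delta_xP_T$ and $\delta_{x'}P_T$ is at most $\frac14|x-x'|+R_1$. For $\delta,\eta\in(0,1]$, consider the distance
\[
\mathsf d(x,x')=\min(1,|x-x'|/\delta)+\eta|x-x'|\,,
\]
and let $\mathsf w$ be the optimal transport cost for $\mathsf d$ between $\delta_xP_T$ and $\delta_{x'}P_T$.
\begin{itemize}
\item Suppose $|x-x'|\leqslant\delta$. If $g\in\mathcal C^1_b$ is $1$-Lipschitz for $\mathsf d$, Lemma~\ref{lem:ibp} and $\E M_T=0$ give $|\na P_Tg|\leqslant2e^{-\rho T}/\delta+(1+m)|K|/\sqrt{2\rho}$. We fix $\delta$ so that the last term is at most $1/(4\delta)$. For $T$ large, Kantorovich duality gives $\mathsf w\leqslant\mathsf d(x,x')/2$.
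\item Suppose $\delta\leqslant|x-x'|\leqslant4R_1$. Let $Z$ start from $x'$ with the control $-K(Z-X^x)$, and let $R$ be as in \eqref{eq:girsanov}. The law of $(X^x_T,Z_T)$ under $\min(R,1)\PP$ can be completed into a coupling of $\delta_xP_T$ and $\delta_{x'}P_T$. Its mass is at least $1/(1+\E R^{-1})\geqslant c$, with $c>0$ depending only on $R_1,K,\rho$. So $\mathsf w\leqslant1-c+4R_1e^{-\rho T}/\delta+2\eta R_1\leqslant(1-c/2)\mathsf d(x,x')$, for $\eta$ small and $T$ large.
\item Suppose $|x-x'|\geqslant4R_1$. Then $\mathsf w\leqslant1+\frac\eta2|x-x'|\leqslant\frac{1+2\eta R_1}{1+4\eta R_1}\mathsf d(x,x')$.
\end{itemize}
So $P_T$ is a strict contraction for the transport cost $\mathsf d$. Since $\mathsf d$ is equivalent to the Euclidean distance, $\lambda_1>0$.

\subsection{Proof of Theorem~\ref{thm:main}: comparison of the rates}\label{sec:rates}

The $\W_1$ contraction acts on Lipschitz functions, while in \eqref{eq:kuwada} we only control an average of $|\na f|^q$. We show that, after some time, $f$ has evolved into a Lipschitz function, up to an error which is small on average.

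Fix $t\geqslant1$, split as $t=t_1+t_2$. Fix $x\in\R^d$ and $f\in\mathcal C_b^1$ with $P_tf(x)=0$. Set
\[
\nu=\delta_xP_{t_1}\,,\qquad g=P_{t_2}f\,,\qquad\mathcal N=(P_t|\na f|^q(x))^{1/q}\,.
\]
In this section, the constants $C$ do not depend on $x,f,t_1,t_2$.

\begin{lemma}\label{lem:approx}
There is a bounded Lipschitz function $h$ on $\R^d$ such that
\[
\|g-h\|_{L^{q_2}(\nu)}\leqslant Ct^Ce^{Lt_1-\rho t_2}\mathcal N\,,\qquad\Lip(h)\leqslant Ct^C\mathcal N\int_0^{t_2}e^{-\rho s}\beta_p(t_2-s)\dd s\,.
\]
\end{lemma}

\begin{proof}
\textbf{Step 1. Construction.} Let $\mathcal B_0\subset\mathcal B$ be the closed balls with center $o=\phi_{t_1}(x)$ and radii $t^2$ and $t^2+2$. Let $\chi$ be $\mathcal C^1$, supported in the interior of $\mathcal B$, with $\1_{\mathcal B_0}\leqslant\chi\leqslant1$ and $|\na\chi|\leqslant1$. Apply Lemma~\ref{lem:shrink}(b) to $\mathcal B$ with $k=4p(L+\rho)$, so that $\|e^{(L+\rho)\tau}\|_{4p}\leqslant Ct^C$. For $a\in\mathcal B$, let
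\[
\dd Z_s^a=b(Z^a_s)\dd s+\sigma(\dd B_s-k_s^a\dd s)\,,\qquad Z_0^a=a\,,\qquad k_s^a=\1_{s\geqslant\tau}K(Z_s^a-X_s^o)\,.
\]
Then $Z^o=X^o$. By \eqref{eq:onesided} before $\tau$ and Assumption~\ref{A:stab} after $\tau$,
\begin{equation}\label{eq:Za}
|Z_s^a-Z_s^{a'}|\leqslant e^{(L+\rho)\tau-\rho s}|a-a'|\,,\qquad|k_s^a|\leqslant|K|Ue^{-\rho(s-\tau)}\1_{s\geqslant\tau}\,.
\end{equation}
In particular the energy of $k^a$ is bounded by a constant, although $\mathcal B$ is large. Let $R^a=\mathcal E(\int k^a\cdot\dd B)_\infty$, and let $F$ be the random $\mathcal C^1$ function $F(a)=f(Z^a_{t_2})$. By \eqref{eq:girsanov}, $g(a)=\E[R^aF(a)]$. We define
\[
h(a)=\E[R^a\,\nu(\chi F)]\qquad\text{for }a\in\mathcal B\,,
\]
and extend $h$ to $\R^d$ by composing with the projection on $\mathcal B$.

\medskip\noindent\textbf{Step 2. Approximation.} For $a\in\mathcal B_0$, $g(a)-h(a)=\E[R^a((\chi F)(a)-\nu(\chi F))]$. By H\"older's inequality, and \eqref{eq:poincare} applied to each realization of $\chi F$,
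\[
\int_{\mathcal B_0}|g-h|^{q_2}\dd\nu\leqslant Ce^{q_2Lt_1}\int\|\na(\chi F)(a)\|_{q_2}^{q_2}\,\nu(\dd a)\,.
\]
Set $\bar g=(P_{t_2}|f|^q)^{1/q}$. Since $1/q_2=1/q_1+1/(4p)$, \eqref{eq:Za} and \eqref{eq:holder} give
\[
\|\na(\chi F)(a)\|_{q_2}\leqslant Ct^Ce^{-\rho t_2}(P_{t_2}|\na f|^q(a))^{1/q}+C\bar g(a)\1_{a\notin\mathcal B_0}\,.
\]
The first term has $L^{q_2}(\nu)$ norm at most $Ct^Ce^{-\rho t_2}\mathcal N$. It remains to bound $\bar g$, $g$ and $h$ outside $\mathcal B_0$. We have $|g|\leqslant\bar g$, and $\sup|h|\leqslant C\|\bar g\|_{L^q(\nu)}$ by \eqref{eq:holder}. Moreover $\|\bar g\|_{L^q(\nu)}\leqslant Ce^{Lt}\mathcal N$ by \eqref{eq:poincare}, and $\nu(\mathcal B_0^c)\leqslant Ce^{-t^2}$ by Lemma~\ref{lem:shrink}(a). So the three functions have, on $\mathcal B_0^c$, an $L^{q_2}(\nu)$ norm at most $Ce^{Lt-3t^2/(4p)}\mathcal N\leqslant Ce^{-\rho t}\mathcal N$. This proves the first bound.

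\medskip\noindent\textbf{Step 3. Lipschitz constant.} We have $h(a)=\int\chi(a_0)\E[R^aF(a_0)]\nu(\dd a_0)$. Fix $a_0\in\mathcal B$. The measure $\mathbb Q=R^{a_0}\PP$ agrees with $\PP$ on $\mathcal F_\tau$. Under $\mathbb Q$, $Z^{a_0}$ solves \eqref{eq:SDE} with the Brownian motion $\tilde B=B-\int_0^\cdot k^{a_0}$. Moreover $R^a/R^{a_0}=G^a_\infty$, where $G^a=\mathcal E(\int j^a\cdot\dd\tilde B)$ and $j^a=k^a-k^{a_0}$. By \eqref{eq:ito}, $F(a_0)$ has a bounded Malliavin derivative with respect to $\tilde B$, and the Clark--Ocone formula reads
\[
F(a_0)=g(a_0)+\int_0^{t_2}\na P_{t_2-s}f(Z_s^{a_0})\cdot\sigma\dd\tilde B_s\,.
\]
Therefore, for $a,a'\in\mathcal B$,
\begin{equation}\label{eq:CO}
\E[(R^a-R^{a'})F(a_0)]=\int_0^{t_2}\E_{\mathbb Q}\big[\sigma(G_s^aj_s^a-G_s^{a'}j_s^{a'})\cdot\na P_{t_2-s}f(Z_s^{a_0})\big]\dd s\,.
\end{equation}
We bound
\[
|G_s^aj_s^a-G_s^{a'}j_s^{a'}|\leqslant G_s^a|j_s^a-j_s^{a'}|+(G_s^a+G_s^{a'})|\ln G_s^a-\ln G_s^{a'}||j_s^{a'}|\,.
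\]
Conditionally on $\mathcal F_\tau$, by \eqref{eq:Za} and the Burkholder--Davis--Gundy inequality, the $L^{2p}(\mathbb Q)$ norm of $G_s^a$ is at most $C$, and that of $\ln G_s^a-\ln G_s^{a'}$ is at most $Ce^{L\tau}|a-a'|$. So the left-hand side has conditional $L^p(\mathbb Q)$ norm at most $Ce^{(L+\rho)\tau-\rho s}|a-a'|$, hence $L^p(\mathbb Q)$ norm at most $Ct^Ce^{-\rho s}|a-a'|$. By \eqref{eq:kuwada}, the gradient in \eqref{eq:CO} has $L^q(\mathbb Q)$ norm at most $\beta_p(t_2-s)(P_{t_2}|\na f|^q(a_0))^{1/q}$. H\"older's inequality and integration in $a_0$ give the second bound.
\end{proof}

We can now prove \eqref{eq:rates}. Lemma~\ref{lem:ibp}, applied to $g$ at time $t_1$, gives
\[
v\cdot\na P_tf(x)=\E[\na g(X^x_{t_1})\cdot J_{t_1}]+\E[h(X^x_{t_1})M_{t_1}]+\E[(g-h)(X^x_{t_1})M_{t_1}]\,.
\]
The first term is at most $e^{-\rho t_1}\beta_p(t_2)\mathcal N$. The second is at most $(\beta_1(t_1)+e^{-\rho t_1})\Lip(h)$, by Lemma~\ref{lem:ibp} applied to mollifications of $h$. The third is at most $C\|g-h\|_{L^{q_2}(\nu)}$. By Lemma~\ref{lem:approx} and \eqref{eq:kuwada},
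\[
\beta_p(t)\leqslant e^{-\rho t_1}\beta_p(t_2)+Ct^C\Big[(\beta_1(t_1)+e^{-\rho t_1})\int_0^{t_2}e^{-\rho s}\beta_p(t_2-s)\dd s+e^{Lt_1-\rho t_2}\Big]\,.
\]
Suppose that $\lambda_p<\lambda_*:=\min(\lambda_1,\rho)$, and recall that $\lambda_p\geqslant-L$. Taking $t_1=\varepsilon t$ with $\varepsilon\in(0,1)$ and letting $t\to\infty$, we get
\[
\lambda_p\geqslant\min\big(\varepsilon\lambda_*+(1-\varepsilon)\lambda_p\,,\ \rho-\varepsilon(L+\rho)\big)\,.
\]
For small $\varepsilon$ the right-hand side exceeds $\lambda_p$, which is absurd. Hence $\lambda_p\geqslant\lambda_*$. Finally $\lambda_p\leqslant\lambda_1$ since $\W_1\leqslant\W_p$. Theorem~\ref{thm:main} is proven.\qed

\subsection{Proof of Proposition~\ref{prop:counter}}\label{sec:counter}

Let $h$ be smooth and odd, vanishing exactly on $[-1,1]$, with $0\leqslant h'\leqslant1$, and $h'=1$ outside $[-2,2]$. Then $|h|$ is smooth too. Consider
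\[
\dd Y_s=(-Y_s+|h(Z_s)|)\dd s\,,\qquad\dd Z_s=(Y_s+Z_s-4h(Z_s))\dd s+\dd B_s\,.
\]
The conditions of Remark~\ref{rem:decomp} hold with $\rho_1=1$. Since $(z-z')(h(z)-h(z'))\geqslant|z-z'|^2-4|z-z'|$,
\[
(x-x')\cdot(b(x)-b(x'))\leqslant-\tfrac12|y-y'|^2-|z-z'|^2+16|z-z'|\,,
\]
so Assumption~\ref{A:large} holds with $Q=\mathrm{Id}$. The point of the example is that $Y_t$ reveals whether $Z$ has stayed in the expanding zone $[-1,1]$ during all of $[0,t]$.

Fix $t>0$. If the process starts from $(-n,z)$, then $(Y_s+ne^{-s},Z_s)$ solves the same equation from $(0,z)$, with $\dd B_s$ replaced by $\dd B_s-ne^{-s}\dd s$. For the process started from $(0,z)$,
\[
-\int_0^te^{-s}\dd B_s=z-e^{-t}Z_t+\Xi\,,\qquad\Xi=\int_0^te^{-s}(Y_s-4h(Z_s))\dd s\,.
\]
Moreover $0\leqslant Y_s\leqslant\int_0^t|h(Z_r)|\dd r\leqslant e^tY_t$ for $s\leqslant t$, so $|\Xi|\leqslant5e^tY_t$. By Girsanov's theorem, for $\varepsilon\geqslant0$,
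\begin{equation}\label{eq:tilt}
\E_{(-n,z)}\big[\exp(ne^{-t}Z_t)\1_{Y_t+ne^{-t}\leqslant\varepsilon}\big]=c_ne^{nz}\,\E_{(0,z)}\big[e^{n\Xi}\1_{Y_t\leqslant\varepsilon}\big]\,,
\end{equation}
where $c_n>0$ depends only on $n$ and $t$.

Let $\beta=\beta_\infty(t)<\infty$. The laws at time $t$ from $(-n,1/n)$ and from $(-n,0)$ can be coupled at distance at most $\beta/n$. So the left-hand side of \eqref{eq:tilt} for $(z,\varepsilon)=(1/n,0)$ is at most $\exp(\beta e^{-t})$ times its value for $(z,\varepsilon)=(0,\beta/n)$. That is,
\[
e\,\PP_{(0,1/n)}(Y_t=0)\leqslant\exp(\beta e^{-t})\,\E_{(0,0)}\big[e^{n\Xi}\1_{Y_t\leqslant\beta/n}\big]\,.
\]
The last integrand is bounded by $\exp(5\beta e^t)$ and tends to $\1_{Y_t=0}$ as $n\to\infty$. Besides,
\[
\PP_{(0,z)}(Y_t=0)=\PP\Big(\sup_{s\leqslant t}\Big|e^sz+\int_0^se^{s-r}\dd B_r\Big|\leqslant1\Big)\,.
\]
This is positive and continuous at $z=0$, because for $z=0$ the law of this Gaussian process is equivalent to the Wiener measure. Letting $n\to\infty$ gives $e\leqslant\exp(\beta e^{-t})$, that is $\beta\geqslant e^t$.\qed

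\section{On the dimension-free results}\label{sec:proofquant}

\subsection{Proof of Theorem~\ref{thm:dimfree}}\label{sec:dimfree}

We first describe the argument informally. Instead of coupling two initial points, we fix one, and measure how much $\E f(X_t)$ can be changed by a bounded control which starts at time $s$. Two operations alternate.
\begin{itemize}
\item \emph{Cancellation.} Two controlled laws have a common part of mass $c$. After removing it, we are left with two controlled laws again, with controls at most four times larger.
\item \emph{Postponement.} Because large distances are contracted, such a larger control can be replaced by one of the original size which starts at time $s+T$. The two controlled paths are joined by a curve of controlled paths, whose length at time $t$ is of order $e^{-\rho(t-s)}$. The error is thus bounded by an $L^q$ norm of $\na f$, and not only by its supremum.
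\end{itemize}
Changes of measure are only used in the error terms and are never composed with each other. This is why the rate does not depend on $p$.

\medskip\noindent\textbf{Step 1. Controlled processes.} By Assumption~\ref{A:stab} we can take $L=1+|\sigma K|$ in \eqref{eq:onesided}. Set $U=\max(3,4|Q^{-1}|^{1/2}S^*)$ and $\bar\rho=\min(\rho,\rho_2)$. Choose $T$ such that
\begin{equation}\label{eq:T}
8e^{-\rho T}\leqslant1\,,\qquad16L(|Q||Q^{-1}|)^{1/2}Te^{-\bar\rho T}\leqslant1\,,
\end{equation}
and let
\[
\mathcal A=\frac{|K|^2U^2}{2\rho}\,,\qquad c=\frac12e^{-\pi/2-\mathcal A}\,,\qquad\lambda=\frac cT\,,\qquad C_0=\frac{4UL}\rho e^{(L+\rho)T}\,.
\]
Fix $x$, $t$ and $f\in\mathcal C_b^1$. Write $X=X^x$ and $\mathcal N=(P_t|\na f|^q(x))^{1/q}$. An \emph{$(s,V)$-control} is a progressively measurable process $w$ with $|w_r|\leqslant Ve^{-\rho(r-s)}\1_{r\geqslant s}$ for all $r$. Set $X^w=\Psi^x(B+\int_0^\cdot Kw)$. Let $\mathcal V(s,V)$ be the set of the numbers $\E f(X_t^w)$, where $w$ is an $(s,V)$-control on any filtered space carrying a Brownian motion $B$. Let $N(s,V)$ be the diameter of this set. Clearly $N(s,V)=0$ for $s\geqslant t$.

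Equivalently, $\mathcal V(s,V)$ is the set of the numbers $\E[R_tf(X_t)]$, where $R=\mathcal E(\int Kw\cdot\dd B)$ and $w$ is an $(s,V)$-control on the Wiener space. One inclusion is Girsanov's theorem. For the other, let $\omega=B+\int_0^\cdot Kw$, and let $\hat w$ be the optional projection of $w$ on the filtration of $\omega$. It obeys the same bound as $w$. By the innovation theorem \cite[Chapter 7]{LS}, $\omega-\int_0^\cdot K\hat w$ is a Brownian motion in that filtration. So the law of $\omega$ has density $\mathcal E(\int K\hat w\cdot\dd\omega)$ with respect to the Wiener measure.

\medskip\noindent\textbf{Step 2. Cancellation.} We claim that
\begin{equation}\label{eq:cancel}
N(s,U)\leqslant(1-c)N(s,4U)\,.
\end{equation}
Let $R,R'$ be the martingales of two $(s,U)$-controls $w,w'$ on the Wiener space. Set
\[
w^\pm=\frac{w\pm w'}2\,,\quad M^\pm=\int_0^\cdot Kw^\pm\cdot\dd B\,,\quad G=\mathcal E(M^+)\,,\quad\Theta=M^--\langle M^-,M^+\rangle\,.
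\]
Then $R=Ge^{\Theta-\langle M^-\rangle/2}$, $R'=Ge^{-\Theta-\langle M^-\rangle/2}$ and $\langle M^-\rangle\leqslant\mathcal A$. Let $\zeta$ be the first time at which $|\Theta|=\pi/2$, and $\bar G=cGe^{\langle M^-\rangle/2}$. Before $\zeta$, the choice of $c$ gives $\bar G\leqslant\frac12\min(R,R')$. Consider the martingale
\[
\Gamma_r=c\,\mathrm{Re}\,\mathcal E(M^++iM^-)_{r\wedge\zeta}=\bar G_r\cos(\Theta_r)\1_{r<\zeta}\,.
\]
It satisfies $\Gamma_0=c$ and $\dd\Gamma_r=\1_{r<\zeta}\bar G_rK(w_r^+\cos\Theta_r-w_r^-\sin\Theta_r)\cdot\dd B_r$. Hence $R-\Gamma\geqslant R/2$, and
\[
\dd(R-\Gamma)=(R-\Gamma)K\bar w\cdot\dd B\qquad\text{with}\qquad|\bar w|\leqslant2|w|+|w^+|+|w^-|\,.
\]
So $\bar R=(R-\Gamma)/(1-c)$ is the martingale of an $(s,4U)$-control. The same holds for $\bar R'=(R'-\Gamma)/(1-c)$. Since $R-R'=(1-c)(\bar R-\bar R')$, we get \eqref{eq:cancel}.

\medskip\noindent\textbf{Step 3. Postponement.} We claim that, for $s<t$,
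\begin{equation}\label{eq:postpone}
N(s,4U)\leqslant N(s+T,U)+2C_0e^{20p\mathcal A}e^{-\rho(t-s)}\mathcal N\,.
\end{equation}
Let $w$ be an $(s,4U)$-control and $S_r=\|X_r^w-X_r\|_Q$, so that $S_s=0$. By Assumption~\ref{A:large}, $\dot S_r\leqslant-\rho_2S_r+L|Q|^{1/2}|w_r|$ for almost every $r$ such that $S_r\geqslant S^*$. Thus $S_{s+T}\leqslant S^*+4UL|Q|^{1/2}Te^{-\bar\rho T}$, and \eqref{eq:T} gives
\begin{equation}\label{eq:tube}
|X^w_{s+T}-X_{s+T}|\leqslant U/2\,.
\end{equation}
For $\alpha\in[0,1]$, define $Z^\alpha=X^{w^\alpha}$ through the feedback
\[
w_r^\alpha=\alpha w_r\quad\text{for }r<s+T\,,\qquad w_r^\alpha=w_r-(Z_r^\alpha-X_r^w)\quad\text{for }r\geqslant s+T\,.
\]
Then $Z^1=X^w$. By Assumption~\ref{A:stab}, $e^{\rho r}|Z_r^\alpha-Z_r^{\alpha'}|$ is non-increasing after $s+T$. Together with \eqref{eq:ito} on $[s,s+T]$, this gives
\[
|Z_t^\alpha-Z_t^{\alpha'}|\leqslant C_0e^{-\rho(t-s)}|\alpha-\alpha'|\,.
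\]
It also gives, by \eqref{eq:T},
\[
|w^\alpha_r|\leqslant\big(U/2+|X^{\alpha w}_{s+T}-X^w_{s+T}|\big)e^{-\rho(r-s-T)}\qquad\text{for }r\geqslant s+T\,.
\]
The bound \eqref{eq:tube} holds for $\alpha w$ as well as for $w$. So $w^0$ is an $(s+T,U)$-control, and each $Kw^\alpha$ has energy at most $(16+4)\mathcal A$. By \eqref{eq:holder},
\[
|\E f(Z_t^1)-\E f(Z^0_t)|\leqslant C_0e^{-\rho(t-s)}\int_0^1\E|\na f(Z_t^\alpha)|\dd\alpha\leqslant C_0e^{20p\mathcal A}e^{-\rho(t-s)}\mathcal N\,.
\]
Every point of $\mathcal V(s,4U)$ is thus within this distance of $\mathcal V(s+T,U)$, which proves \eqref{eq:postpone}.

\medskip\noindent\textbf{Step 4. Conclusion.} Apply \eqref{eq:cancel} and \eqref{eq:postpone} at $s=0,T,2T,\dots$ Since $1-c\leqslant e^{-\lambda T}$ and $e^{-(\rho-\lambda)T}\leqslant1/2$,
\[
N(0,U)\leqslant2C_0e^{20p\mathcal A}\mathcal N\sum_{0\leqslant jT<t}e^{-\lambda jT-\rho(t-jT)}\leqslant4C_0e^{20p\mathcal A}e^{-\lambda t}\mathcal N\,.
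\]
Take $J$ and $M$ from Lemma~\ref{lem:ibp}; then $\langle M\rangle\leqslant\mathcal A$. With $\varepsilon=\frac12e^{-\mathcal A/2}$, set $R^-=e^{-\langle M\rangle/2}\cosh M$ and $R^+=R^-+\varepsilon M$. We have $\varepsilon\max(1,|M|)\leqslant R^-/2\leqslant R^+$, and
\[
\dd R^-=R^-\tanh(M)\,KJ\cdot\dd B\,,\qquad\dd R^+=(R^-\tanh(M)+\varepsilon)\,KJ\cdot\dd B\,.
\]
So $R^+$ and $R^-$ are the martingales of $(0,3)$-controls. As $U\geqslant3$, it follows that $|\E[f(X_t)M_t]|\leqslant N(0,U)/\varepsilon$. Lemma~\ref{lem:ibp} and \eqref{eq:kuwada} now give
\[
\beta_p(t)\leqslant\big(1+8C_0e^{(20p+1/2)\mathcal A}\big)e^{-\lambda t}
\]
for $p\in(1,\infty)$. The case $p=1$ follows by letting $p\downarrow1$.\qed

\subsection{Proof of Theorem~\ref{thm:infty}}\label{sec:infty}

The main step is to show that $\Phi^{-1}(P_nf)$ has a small Lipschitz constant for large $n$, uniformly in $f$. For this we condition the process on its final position, and prove that only a small fraction of the entropy of this conditioning is spent during the first unit of time.

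In this section the constants $C$ depend only on $L,|\sigma|,H,C_1,c_1$, and $\mathcal H$ is the relative entropy. In Steps 2 and 3, $f\in\mathcal C^1_b$ takes values in a compact subset of $(0,1)$. Their conclusions extend to $0\leqslant f\leqslant1$ by approximation.

\medskip\noindent\textbf{Step 1. Two standard consequences of the assumptions.} Set $v=\ell_1^2\sum_{k\geqslant0}\beta_1(k)^2\leqslant C$. Iterating \eqref{eq:herbst} over time intervals of length at most $1$, as in \cite{DGW}, shows that every $\nu=\delta_xP_t$ satisfies $\ln\nu(e^g)\leqslant\nu(g)+v\Lip(g)^2/2$ for Lipschitz $g$. Hence, for $1$-Lipschitz $g$, $r\geqslant0$ and any probability measure $\mu$,
\begin{equation}\label{eq:conc}
\mathrm{Var}_\nu(g)\leqslant v\,,\qquad\nu(g\geqslant\nu(g)+r)\leqslant e^{-r^2/(2v)}\,,\qquad\W_1(\mu,\nu)^2\leqslant2v\mathcal H(\mu|\nu)\,.
\end{equation}
The last inequality is the Bobkov--G\"otze duality \cite{BG}.

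Next, let $g\in\mathcal C_b^1$ with $0<\inf g\leqslant\sup g<1$. Let $\mu=g\,\delta_xP_1/P_1g(x)$ and $\mathfrak h=\mathcal H(\mu|\delta_xP_1)=\mu(\ln g)-\ln P_1g(x)$. Jensen's inequality under $\mu$ gives $\alpha\ln P_1(g^{1/\alpha})(x)\geqslant\ln P_1g(x)-(\alpha-1)\mathfrak h$. Applying Assumption~\ref{A:harnack} to $g^{1/\alpha}$ and optimizing in $\alpha$,
\[
\ln P_1g(x)-\ln P_1g(x')\leqslant H|x-x'|\sqrt{2\mathfrak h}+H^2|x-x'|^2/2\,.
\]
Letting $x'\to x$,
\begin{equation}\label{eq:revLSI}
|\na\ln P_1g(x)|^2\leqslant2H^2\mathfrak h\leqslant-2H^2\ln P_1g(x)\,.
\end{equation}
In particular $\sqrt{-2\ln P_1g}$ and $P_1g$ are $H$-Lipschitz.

\medskip\noindent\textbf{Step 2. A reverse isoperimetric inequality.} We claim that, for all integers $n\geqslant2$,
\begin{equation}\label{eq:reverse}
|\na P_nf|\leqslant\varepsilon_nI(P_nf)\qquad\text{with}\qquad\varepsilon_n=Cn^{-1/4}\,.
\end{equation}
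Fix $x$. For $0\leqslant k<n$, set
\[
u_k=P_{n-k}f\,,\qquad\psi_k=\sqrt{-2\ln u_k}\,,\qquad\nu_k=\delta_xP_k\,,\qquad\mu_k=\frac{u_k}{u_0(x)}\nu_k\,,
\]
and $\psi=\psi_0(x)$. Each $\psi_k$ is $H$-Lipschitz, and
\begin{equation}\label{eq:hk}
\mathfrak h_k:=\mathcal H(\mu_k|\nu_k)=\tfrac12\big(\psi^2-\mu_k(\psi_k^2)\big)\,.
\end{equation}
The Markov kernel $\tilde P_k(a,\dd a')=u_{k+1}(a')P_1(a,\dd a')/u_k(a)$ sends $\mu_k$ to $\mu_{k+1}$, and
\[
\int\mathcal H(\delta_a\tilde P_k|\delta_aP_1)\mu_k(\dd a)=\mathfrak h_{k+1}-\mathfrak h_k\,.
\]
So $(\mathfrak h_k)$ is non-decreasing and, by \eqref{eq:conc}, $\W_1(\mu_{k+1},\mu_kP_1)^2\leqslant2v(\mathfrak h_{k+1}-\mathfrak h_k)$. Since $\mu_0=\nu_0$,
\[
\W_1(\mu_k,\nu_k)\leqslant\sum_{j<k}\beta_1(k-1-j)\sqrt{2v(\mathfrak h_{j+1}-\mathfrak h_j)}\,.
\]
Young's convolution inequality gives $\sum_{k=1}^{n-1}\W_1(\mu_k,\nu_k)^2\leqslant C\mathfrak h_{n-1}\leqslant C\psi^2$. Hence there is $k\in\{1,\dots,n-1\}$ with $\W_1(\mu_k,\nu_k)\leqslant C\psi/\sqrt n$. For this $k$, by Jensen's inequality and \eqref{eq:conc},
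\[
\psi^2=-2\ln\nu_k(u_k)\leqslant\nu_k(\psi_k^2)\leqslant\nu_k(\psi_k)^2+vH^2\leqslant\big(\mu_k(\psi_k)+C\psi/\sqrt n\big)^2+vH^2\,.
\]
By \eqref{eq:hk}, $\mu_k(\psi_k)^2\leqslant\psi^2-2\mathfrak h_k$. Therefore $\mathfrak h_1\leqslant\mathfrak h_k\leqslant C(1+\psi^2/\sqrt n)$. Write $u=P_nf(x)$. Applying \eqref{eq:revLSI} to $g=u_1$ gives
\[
|\na P_nf(x)|^2\leqslant Cu^2\big(1+n^{-1/2}\ln(1/u)\big)\,.
\]
We also have $|\na P_nf|\leqslant H\beta_1(n-1)\leqslant Ce^{-c_1n}$. Replacing $f$ by $1-f$ if needed, assume $u\leqslant1/2$. Use the first bound if $u\leqslant e^{-c_1n/2}$, and the second one otherwise. In both cases $|\na P_nf(x)|\leqslant Cn^{-1/4}u\sqrt{\ln(1/u)}$. Since $u\sqrt{\ln(1/u)}\leqslant CI(u)$ on $(0,1/2]$, this proves \eqref{eq:reverse}.

\medskip\noindent\textbf{Step 3. Time-uniform isoperimetry.} We now pass from concentration to isoperimetry, in the spirit of \cite{Milman,Ledoux}. Fix an integer $n_0\in[2,C]$ with $8v\varepsilon_{n_0}^2\leqslant1$. For $t\leqslant n_0$, \eqref{eq:isop} follows from \eqref{eq:bobkov}. For $t>n_0$, let $\nu=\delta_xP_{t-n_0}$ and $g=\Phi^{-1}(P_{n_0}f)$. By \eqref{eq:reverse}, $g$ is $\varepsilon_{n_0}$-Lipschitz. By symmetry we can assume that $m=\nu(g)\leqslant0$. Since $I$ is concave and $I'(\Phi(m))=|m|$,
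\[
I(P_tf(x))=I\big(\nu(\Phi(g))\big)\leqslant\Phi'(m)+|m|\,\nu(\Phi(g))\,.
\]
On $\{g\leqslant m/2\}$ we have $|m|\Phi(g)\leqslant2|g|\Phi(g)\leqslant2\Phi'(g)$. By \eqref{eq:conc},
\[
|m|\,\nu(g>m/2)\leqslant|m|e^{-m^2}\leqslant2\Phi'(m)\,.
\]
Finally $\mathrm{Var}_\nu(g)\leqslant1/8$, so Jensen's inequality gives $\Phi'(m)\leqslant e^{1/16}\nu(\Phi'(g))$. Altogether,
\[
I(P_tf(x))\leqslant(2+3e^{1/16})\,\nu(\Phi'(g))\leqslant6\,\nu(I(P_{n_0}f))\,.
\]
Applying \eqref{eq:bobkov} at time $n_0$ gives \eqref{eq:isop}, with $C=6\ell_{n_0}$.

\medskip\noindent\textbf{Step 4. Conclusion.} As in \cite{Lu}, the isoperimetric inequality and a reverse inequality combine into an $L^1$ gradient bound. By \eqref{eq:reverse} and \eqref{eq:isop}, for $0\leqslant f\leqslant1$,
\begin{equation}\label{eq:almost}
|\na P_nf|\leqslant C\varepsilon_n\big(P_t(I(f))+P_n|\na f|\big)\,,\qquad t=n\,.
\end{equation}
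Now let $f\in\mathcal C_b^1$ be arbitrary and $k>0$. Let $\chi(r)=\int_{-\infty}^r(1-|s|)_+\dd s$, and $f_j=\chi(kf-j)$ for $j\in\mathbb Z$. All but finitely many $f_j$ are identically $0$ or $1$, and
\[
\sum_j\na f_j=k\na f\,,\qquad\sum_j|\na f_j|=k|\na f|\,,\qquad\sum_jI(f_j)\leqslant2\max I\leqslant1\,.
\]
Sum \eqref{eq:almost} over the $f_j$, divide by $k$ and let $k\to\infty$. This gives $|\na P_nf|\leqslant C\varepsilon_nP_n|\na f|$. By \eqref{eq:kuwada}, $\beta_p(n)\leqslant Cn^{-1/4}$ for all $p<\infty$, hence also for $p=\infty$. Thus $\beta_\infty(n)\leqslant1/2$ for some $n\leqslant C$. We conclude by sub-multiplicativity and the bound $\beta_\infty(s)\leqslant e^{Ls}$.\qed

\section{Conclusion}\label{sec:conclusion}

For stabilizable diffusions, whether a $\W_p$ contraction holds depends neither on $p<\infty$ nor on the temperature. Three questions are not settled here.
\begin{enumerate}
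\item Under Assumption~\ref{A:stab} alone, does a $\W_1$ contraction imply a $\W_p$ contraction with dimension-free constants? Our proofs of this need Assumption~\ref{A:large} or Assumption~\ref{A:harnack}.
\item What is the optimal growth in $p$ of the prefactor in Theorem~\ref{thm:dimfree}? We have only shown that it is unbounded and at most exponential.
\item For elliptic and kinetic processes, when is $\lambda_\infty$ equal to $\lambda_1$? Theorem~\ref{thm:infty} only shows that one is positive whenever the other is.
\end{enumerate}

\end{document}
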